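# Parabolic frequency on closed manifolds of arbitrary curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that on a closed manifold with nonnegative sectional curvature, $e^{\sqrt t}N(t)$ is nondecreasing for a short time that depends on the solution, where $N$ is Poon's parabolic frequency. We remove both the curvature assumption and the restriction on time. On every closed manifold with $|\sec|\le K$, the quantity $e^{C_nKt}N/(1+N)$ is nondecreasing, and $N(s)\le\Gamma N(t)$ for all $s\le t$, with $\Gamma$ independent of the solution. If $\sec\ge0$, then $e^{Ct}N$ is nondecreasing for all times and all solutions, with an explicit $C$. This last property characterizes nonnegative sectional curvature, and the linear exponent is optimal in dimensions $n\ge4$.

## 1. Introduction

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\ge2$, with diameter $\delta$ and heat kernel $p_t$. Let $K,L\ge 0$ satisfy
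$$|\sec|\le K,\qquad |(\nabla_X\mathrm{Ric})(Y,Z)|\le L|X||Y||Z|.$$
Constants written $C_n$ depend only on $n$.

By a *solution* we mean a smooth nonconstant $u$ with $u_t=\Delta u$ on $M\times[0,T]$, where $T>0$ is arbitrary. Fix $o\in M$ and put $H=p_t(o,\cdot)$ and $w(t)=u(\cdot,T-t)$. Define
$$Z(t)=\int w^2H,\qquad D(t)=\int|\nabla w|^2H,\qquad N(t)=\frac{tD(t)}{Z(t)}\qquad(0<t\le T).$$
The eigenfunction expansion shows that no $w(t)$ is constant, so $Z,D,N>0$. We write $Z_o$ and $N_o$ when the base point matters.

### Previous results

* Poon [P] and Ni [N] proved that $N$ is nondecreasing if $\sec\ge0$ and $\nabla\mathrm{Ric}=0$.
* Li and Wang [LW] proved that if $\sec\ge0$, there is $T=T(M,u(\cdot,0))>0$ for which $e^{\sqrt t}N(t)$ is nondecreasing on $(0,T]$.
* On a general closed manifold, the matrix estimates of Hamilton [H2] and Li–Zhang [LZ] give $\nabla^2\log H\ge-\gamma g/t$ on bounded time intervals. Qin and Zhang [QZ] obtained this with $\gamma$ independent of $L$, but depending on a volume lower bound. Inserted in Poon's computation, these estimates make $t^{2\gamma-1}N$ nondecreasing; [LZ] states a Ricci flow version. For $\gamma>1/2$ this does not bound $N$ as $t\to0$.

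To my knowledge these are the best previous results for $N$. Other frequencies have also been studied. Colding and Minicozzi [CM] proved monotonicity on any manifold for a frequency with a time-independent weight and no base point. Huang–Jiang [HJ] and Hallgren–Koirala–Ma [HKM] proved small-scale almost monotonicity of localized Euclidean frequencies for variable-coefficient equations, under growth assumptions on the solution.

### New results

**Theorem 1 (arbitrary curvature).** *For every closed $M$, every $o$, every $T$ and every solution, the following hold.*

(a) *$N'\ge-C_nK\,N(1+N)$. Equivalently, $e^{C_nKt}\dfrac{N}{1+N}$ is nondecreasing on $(0,T]$.*

(b) *There is $\Gamma=\Gamma(n,K\delta^2)$ such that*
$$N(s)\le\Gamma N(t)\qquad\text{for all }0<s\le t\le T.$$

(c) *$e^{\mu t}N(t)$ is nondecreasing on $(0,T]$, where $\mu=C_nK(1+\Gamma N(T))$.*

The constants $C_n$ and $\Gamma$ involve no derivative of curvature, no volume bound and no injectivity radius.

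**Theorem 2 (nonnegative curvature).** *If $\sec\ge0$, then for every $o$, every $T$ and every solution, both*
$$e^{12L\delta t}N(t)\qquad\text{and}\qquad e^{C_nK\delta\sqrt t}N(t)$$
*are nondecreasing on $(0,T]$.*

For $L=0$ this is the Poon–Ni theorem on closed manifolds. It also gives the Li–Wang theorem for every $T\le(24L\delta)^{-2}$, independently of the solution.

**Theorem 3 (sharpness).**

(a) *Suppose some plane in $T_oM$ has negative curvature. Then there are $c>0$ and, for each $T>0$, a solution on $[0,T]$, such that as $T\to0$,*
$$TN(T)\to1,\qquad TN'(T)/N(T)\to-c.$$

(b) *For each $n\ge4$ there are a metric on $S^n$ with $\sec>0$, a point $o$ and $c>0$ with the following property. For every sufficiently small $T$, some solution on $[0,T]$ has $N'(T)\le-cN(T)$.*

By (a), the term $N(1+N)$ in Theorem 1(a) cannot be replaced by one that is $o(N^2)$ as $N\to\infty$. Likewise, the linear dependence of $\mu$ on $N(T)$ is necessary.

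In the setting of (b), any $C^1$ factor $e^{\phi(t)}$ that works for all solutions must have $\phi'\ge c$ near $0$. So the factor $e^{Ct}$ in Theorem 2 can be neither dropped nor replaced by $e^{Ct^\alpha}$ with $\alpha>1$.

**Corollary.** *A closed manifold has $\sec\ge0$ if and only if the following holds. For each $o$ there are $t_1>0$ and a bounded $\phi\in C^1((0,t_1))$ such that $e^\phi N_o$ is nondecreasing for all solutions with $T<t_1$.*

*Proof.* One direction is Theorem 2. If some curvature at $o$ is negative, Theorem 3(a) forces $\phi'(T)\ge c/(2T)$ for small $T$, so $\phi$ is unbounded. ∎

The main tool is the following matrix Harnack estimate. Part (a) strengthens [QZ]: it keeps the sharp term $1/(2t)$ and needs no volume bound.

**Theorem 4.** *Let $H>0$ solve the heat equation on $M\times(0,\infty)$, and put*
$$A=\nabla^2\log H+\frac g{2t},\qquad\Phi=4n+t\,\partial_t\log H.$$

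(a) *If $(n-1)Kt\le1$, then $A\ge-C_nK\Phi\,g$ and $n\le\Phi\le4n+144\delta^2/t$.*

(b) *If $\sec\ge0$, then $A\ge-\min\{6L\delta,\ C_nK\delta t^{-1/2}\}\,g$ for all $t>0$.*

The proof of Theorem 4 is a tensor version of Evans's adjoint method [E]. That method was applied to the heat equation by Goffi–Tralli [GT] in Euclidean domains, and by Goffi–Pediconi [GP] for scalar estimates on manifolds. The idea of integrating the $\nabla\mathrm{Ric}$ term by parts is from [QZ]. The new ingredient is an energy identity for the dual tensor, which controls the resulting error. The proof of Theorem 1(b) propagates a bound along a chain of points, in the spirit of Donnelly–Fefferman [DF].

## 2. The matrix estimate

In this section $H$ is any positive solution of the heat equation, $f=\log H$ and $h=\nabla^2f$. Replacing $H(t)$ by $H(t+\varepsilon)$ and letting $\varepsilon\to0$ at the end, we may assume that $H$ is smooth and positive up to time $0$.

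Put $K_0=K$ in general, and $K_0=0$ when proving Theorem 4(b). Set $\kappa=(n-1)K_0$, so that $\sec\ge-K_0$ and $\mathrm{Ric}\ge-\kappa g$.

### 2.1. Standard facts

The Li–Yau inequality [LY], with parameter $2$, gives
$$|\nabla f|^2\le2\partial_tf+\frac{6n}t\qquad\text{if }\kappa t\le1.\tag{1}$$
In particular $t|\nabla f|^2\le2\Phi-2n$, so $\Phi\ge n$. If $\kappa=0$, the sharp Li–Yau inequality gives $\Delta f\ge-n/(2t)$.

Hamilton's gradient estimate [H2, Theorem 1.1] states that if $H\le B$, then
$$t|\nabla f|^2\le(1+2\kappa t)\log(B/H).\tag{2}$$

Let $\Box=\partial_t-\Delta-2\nabla_{\nabla f}$, where $\Delta$ is the connection Laplacian on tensors. Then $(\partial_t-\Delta)(HF)=H\Box F$ for any tensor $F$. Bochner's formula gives
$$\Box|\nabla f|^2=-2|h|^2-2\mathrm{Ric}(\nabla f,\nabla f).\tag{3}$$
Hamilton's computation ([H2]; see also [QZ]) gives $\Box h=2h^2+2\mathcal R+\mathcal Qh+\mathcal B$, where
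$$\mathcal R_{ij}=R_{iajb}f_af_b,\qquad(\mathcal Qh)_{ij}=2R_{iajb}h_{ab}-R_{ia}h_{aj}-R_{ja}h_{ai},$$
$$\mathcal B_{ij}=(\nabla_aR_{ij}-\nabla_iR_{ja}-\nabla_jR_{ia})f_a.$$
Our convention is that $R_{1212}$ is a sectional curvature. The operator $\mathcal Q$ is self-adjoint, annihilates $g$, and has trace-free image. Since $A=h+g/(2t)$, we obtain
$$\Box(t^2A)=t^2\,(2A^2+2\mathcal R+\mathcal Qh+\mathcal B).\tag{4}$$

**Lemma 5.** *For all $t>0$, $\;t|\nabla f|\le4(1+\kappa t)\delta$.*

*Proof.* Let $G(s)=\max|\nabla f(\cdot,s)|$. Apply (2) on $[s,2s]$ with $B=\max H(s)$. Since $\min H$ is nondecreasing,
$$sG(2s)^2\le(1+2\kappa s)\operatorname{osc}f(\cdot,s)\le(1+2\kappa s)\,\delta\, G(s).$$
Hence the finite number $y=\sup_{0<s\le t}sG(s)$ satisfies $y^2\le4(1+\kappa t)\delta y$. ∎

### 2.2. Proof of Theorem 4

**Step 1: duality.** Fix $t$ with $\kappa t\le1$, a smooth vector field $V$ with $|V|\le1$, and a smooth positive probability density $\rho_t$. Solve $\partial_sq=-\Delta q$ on $[0,t]$ with $q(t)=\rho_t/H(t)$. Then $\rho=qH$ is a positive probability density for each $s$. Write $E_sF=\int F\rho$. For scalar $F$ we have $\frac d{ds}E_sF=E_s\Box F$.

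We will bound $E_tA(V,V)$ from below. Pointwise bounds then follow by letting $\rho_t$ concentrate at a point where $V$ is a prescribed unit vector.

Let $\theta\in\{0,1\}$, with $\theta=1$ allowed only when $\sec\ge0$. Solve
$$\partial_sS=-\Delta S-\theta\mathcal QS\quad\text{on }[0,t],\qquad S(t)=q(t)\,V\otimes V.$$
Hamilton's tensor maximum principle [H1], applied in the time $t-s$, gives $S\ge0$. Indeed, if $S\ge0$, $Sv=0$ and $\sec\ge0$, then
$$(\mathcal QS)(v,v)=2R_{iajb}v_iv_jS_{ab}\ge0.$$
The function $\operatorname{tr}S$ solves the same equation as $q$, so $\operatorname{tr}S\le q$. Thus $U=S/q$ satisfies
$$U\ge0,\qquad|U|\le\operatorname{tr}U\le1.$$
Differentiate $\int\langle s^2A,S\rangle H$ using (4), and integrate over $[0,t]$. Since $s^2A$ vanishes at $s=0$,
$$t^2E_tA(V,V)=\int_0^ts^2E_s\big\langle2A^2+2\mathcal R+(1-\theta)\mathcal Qh+\mathcal B,\ U\big\rangle\,ds.\tag{5}$$
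Here $\langle A^2,U\rangle\ge0$ and $\langle\mathcal R,U\rangle\ge-K_0|\nabla f|^2$.

**Step 2: the bound involving $L$.** Suppose $\sec\ge0$ and take $\theta=1$. By Lemma 5,
$$\langle\mathcal B,U\rangle\ge-3L|\nabla f|\ge-12L\delta/s.$$
So (5) gives $E_tA(V,V)\ge-6L\delta$.

**Step 3: eliminating $\nabla\mathrm{Ric}$.** From now on $\theta=0$. Suppose that $\beta\ge0$ and $J\ge1$ satisfy
$$E_s|\nabla f|^2\le\frac{\beta^2}{s^2},\qquad E_s|\nabla\log\rho|^2\le J\Big(\frac1s+\frac1{t-s}\Big)\qquad(0<s<t).\tag{6}$$
We claim that
$$E_tA(V,V)\ge-\frac{2K_0\beta^2}t-C_nK\beta\sqrt{J/t}.\tag{7}$$

In $E_s\langle\mathcal B,U\rangle$, move the derivative from $\mathrm{Ric}$ onto $f_aU_{ij}\rho$. This gives
$$\big|E_s\langle\mathcal Qh+\mathcal B,U\rangle\big|\le C_nK\,E_s\big(|h|+|\nabla f||\nabla U|+|\nabla f||\nabla\log\rho|\big).\tag{8}$$
We estimate the three terms in turn.

By (3) and (6),
$$\frac d{ds}\big(s^3E_s|\nabla f|^2\big)\le5\beta^2-2s^3E_s|h|^2.$$
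Hence $\int_0^ts^3E_s|h|^2ds\le\frac52\beta^2t$, and Cauchy–Schwarz gives
$$\int_0^ts^2E_s|h|\,ds\le2\beta t^{3/2}.$$

Next, $\partial_sU+\Delta U+2\nabla_{\nabla\log q}U=0$, so $(\partial_s+\Delta)(q|U|^2)=2q|\nabla U|^2$. Integrating against $H$ yields the energy identity
$$\frac d{ds}E_s|U|^2=2E_s|\nabla U|^2.$$
Since $|U|\le1$, we get $\int_0^tE_s|\nabla U|^2ds\le\frac12$. Therefore
$$\int_0^ts^2E_s\big(|\nabla f||\nabla U|\big)\,ds\le\beta\int_0^ts\,(E_s|\nabla U|^2)^{1/2}ds\le\beta t^{3/2}.$$

Finally, by (6),
$$\int_0^ts^2E_s\big(|\nabla f||\nabla\log\rho|\big)\,ds\le\beta t\sqrt J\int_0^t\big(s^{-1/2}+(t-s)^{-1/2}\big)ds=4\beta\sqrt J\,t^{3/2}.$$
Inserting these three bounds and (8) into (5) proves (7).

**Step 4: nonnegative curvature.** If $\sec\ge0$, Lemma 5 allows $\beta=4\delta$. The sharp Li–Yau inequality, applied to $H$ and to $q$, gives
$$E_s|\nabla\log\rho|^2=-E_s(\Delta f+\Delta\log q)\le\frac n2\Big(\frac1s+\frac1{t-s}\Big).$$
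So (7) holds with $K_0=0$ and $J=n/2$. Together with Step 2, this proves (b).

**Step 5: arbitrary curvature.** The number
$$m=\int q\,\Delta H=E_s\,\partial_sf=-E_s\,\partial_s\log q$$
is independent of $s$, because $\Delta H$ solves the heat equation. Put $\bar\Phi=E_t\Phi=4n+tm\ge n$. Applying (1) to $H$ and to $q$ gives
$$E_s|\nabla f|^2\le2m+\frac{6n}s\le\frac{8\bar\Phi}s,\qquad E_s|\nabla\log q|^2\le\frac{8\bar\Phi}{t-s}.$$
Thus (6) holds with $\beta^2=8t\bar\Phi$ and $J=16\bar\Phi$, and (7) gives
$$E_tA(V,V)\ge-C_nK\,E_t\Phi.$$
Moreover, by Lemma 5 applied to $H$ and to $q$,
$$m=-E_{t/2}\langle\nabla f,\nabla\log q\rangle\le(12\delta/t)^2.$$
So $E_t\Phi\le4n+144\delta^2/t$. Concentrating $\rho_t$ proves (a). ∎

## 3. Differential inequalities for the frequency

Now let $H=p_t(o,\cdot)$, $f=\log H$ and $\kappa=(n-1)K$. Put
$$\Delta_H=\Delta+\nabla_{\nabla f},\qquad W=\int|\nabla^2w|^2H.$$
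Since $w_t=-\Delta w$, integration by parts and Bochner's formula give
$$Z'=2D,\qquad D'=2W+2\int\mathrm{Ric}(\nabla w,\nabla w)H,\qquad\frac{N'}N=\frac{1-2N}t+\frac{D'}D.\tag{9}$$
The integrated weighted Bochner formula is
$$\int(\Delta_Hw)^2H=W+\int(\mathrm{Ric}-\nabla^2f)(\nabla w,\nabla w)H.$$
Also $D=-\int w(\Delta_Hw)H$. Combining these gives the identity underlying [P, N, LW]:
$$\frac{N'}N=\frac2D\Big(\mathcal V+\int A(\nabla w,\nabla w)H\Big),\tag{10}$$
where
$$\mathcal V=\int(\Delta_Hw)^2H-\frac{D^2}Z=\min_{\lambda\in\mathbb R}\int(\Delta_Hw+\lambda w)^2H\ge0.$$

**Proof of Theorem 2.** By (10) and Theorem 4(b),
$$N'/N\ge-12L\delta\qquad\text{and}\qquad N'/N\ge-C_nK\delta t^{-1/2}.$$
Integrating these inequalities proves the theorem. ∎

**Proof of Theorem 1(a).** If $\kappa t>1$, then (9) gives directly
$$N'/N\ge-2N/t-2\kappa\ge-2\kappa(1+N).$$

Suppose $\kappa t\le1$. We may assume $N'(t)<0$. Then (9) gives $tD'\le(2N-1)D$, and hence
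$$2tW\le tD'+2\kappa tD\le(2N+1)D.$$
Let $X=\int\Phi|\nabla w|^2H$. We bound $X$ as in the proof of the Gaussian Hardy inequality. Using $H\partial_tf=\Delta H$ and $t|\nabla f|^2\le2\Phi$,
$$X=4nD-2t\int\nabla^2w(\nabla f,\nabla w)H\le4nD+2\sqrt{2tWX}\le4nD+4tW+\tfrac12X.$$
Thus $X\le8nD+8tW\le(8n+4+8N)D$. By (10) and Theorem 4(a),
$$N'/N\ge-C_nKX/D\ge-C_nK(1+N).\qquad∎$$

## 4. The uniform bound

The inequality in Theorem 1(a) is of Riccati type, so by itself it allows $N$ to blow up as $t$ decreases. We exclude this by using it at many base points.

**Proof of Theorem 1(b).** The frequency is invariant under parabolic rescaling, so assume $\delta=1$. Enlarging $K$, assume $K\ge1$. Let $C_0\ge n$ be a constant for which Theorem 1(a) holds, and set $t_0=1/(4C_0K)$. Then $t_0\le1$ and $\kappa t_0\le1$. All constants below depend only on $n$ and $K$.

We use three facts, valid at every base point $x$.

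**(F1)** *There is $C_1\ge1$ such that $N_x(s)\le C_1N_x(t)$ whenever $t/2\le s\le t\le t_0$.*

Indeed, (10) and Theorem 4(a) give $N_x'/N_x\ge-C/t$ on $(0,t_0]$.

**(F2)** *If $t\le t_0$ and $tN_x(t)\le t_0$, then $N_x(s)\le2N_x(t)$ for all $s\le t$.*

Indeed, $C_0Kt(1+N_x(t))\le\frac12$, so Theorem 1(a) gives
$$\frac1{N_x(s)}\ge e^{-C_0Kt}\Big(1+\frac1{N_x(t)}\Big)-1\ge\frac{1-C_0Kt(1+N_x(t))}{N_x(t)}\ge\frac1{2N_x(t)}.$$

**(F3)** *For all $t>0$ and $y\in M$, $\;\big|\log\big(\mathrm{vol}(M)\,p_t(x,y)\big)\big|\le8/\min(t,t_0)$.*

For $t\le t_0$ this follows from Lemma 5, because $\mathrm{vol}(M)p_t(x,\cdot)$ has mean value $1$. For larger $t$ it follows from the maximum principle.

Let $Y(s)$ be the mean value of $w(s)^2$ over $M$. It has the form $\sum c_j^2e^{-2\lambda_j(T-s)}$, so $\log Y$ is convex on $[0,T]$.

In Steps 1–3, fix $o$ and $t\le\min(T,t_0)$, and put
$$\Lambda=4C_1N_o(t)+64/t.$$
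Normalize $u$ so that $\max|w(t/2)|=1$. By the maximum principle, $|w|\le1$ on $M\times[0,t/2]$.

**Step 1: some point $x_0$ satisfies $w(x_0,0)^2\ge e^{-\Lambda}$.** Since $(\log Z_o)'(s)=2N_o(s)/s$, (F1) gives $Z_o(t)\le e^{2C_1N_o(t)}Z_o(t/2)$. By (F3),
$$Y(t)\le e^{2C_1N_o(t)+24/t}\,Y(t/2).$$
Jensen's inequality and (F3) give
$$1=\max w(t/2)^2\le\max e^{(t/2)\Delta}\big(w(t)^2\big)\le e^{16/t}Y(t).$$
By log-convexity, $Y(0)\ge Y(t)\,\big(Y(t/2)/Y(t)\big)^2\ge e^{-\Lambda}$. This proves the claim.

**Step 2: propagation from $x_0$ to $o$.** For $0<s\le t/2$ put
$$F(x,s)=-\log Z_x(s)>0.$$
This function is nonincreasing in $s$. Since $Z_x(0^+)=w(x,0)^2$, Step 1 gives $F(x_0,s)\le\Lambda$.

Apply (2) to $\sigma\mapsto e^{\sigma\Delta}(w(s)^2)\le1$ at time $\sigma=s$. This gives $s|\nabla F|^2\le3F$, so
$$x\mapsto\sqrt{sF(x,s)}\quad\text{is 1-Lipschitz.}\tag{11}$$
For $s\le t/4$, (F1) gives
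$$F(x,s)\ge F(x,s)-F(x,2s)=\int_s^{2s}\frac{2N_x(\sigma)}\sigma\, d\sigma\ge\frac{N_x(s)}{C_1}.\tag{12}$$

Set $\varepsilon=t_0/C_1\le1$. Call $(x,s)$ *good* if $s\le t/4$ and $sF(x,s)\le\varepsilon$. For a good pair, (12) gives $sN_x(s)\le t_0$. So (F2) applies and yields
$$N_x(\sigma)\le2C_1F(x,s)\qquad(0<\sigma\le s).\tag{13}$$
Fix $\eta\in(0,1)$ with $\eta\,(1+4C_1\log(1/\eta))\le\frac14$. Integrating $\partial_\sigma F=-2N_x/\sigma$ over $[\eta s,s]$ and using (13), we find
$$\eta s\,F(x,\eta s)\le\eta\big(1+4C_1\log(1/\eta)\big)\,sF(x,s)\le\varepsilon/4.$$
Together with (11), this shows:

*If $(x,s)$ is good and $d(x,y)\le\sqrt\varepsilon/2$, then $(y,\eta s)$ is good.*

The pair $(x_0,\varepsilon/\Lambda)$ is good. Move from $x_0$ to $o$ along a minimizing geodesic in $j=\lceil2/\sqrt\varepsilon\,\rceil$ equal steps. We conclude that $(o,s_*)$ is good, where $s_*=\eta^j\varepsilon/\Lambda$. In particular,
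$$F(o,s_*)\le\eta^{-j}\Lambda.$$

**Step 3: conclusion for $t\le t_0$.** Use (13) for $s\le s_*$. Use (12) and the monotonicity of $F$ for $s_*\le s\le t/4$. This gives
$$N_o(s)\le2C_1\eta^{-j}\Lambda\qquad(0<s\le t/4).$$
For $t/4\le s\le t$, (F1) gives $N_o(s)\le C_1^2N_o(t)$.

If $tN_o(t)>t_0$, then $\Lambda\le(4C_1+64/t_0)N_o(t)$. The two bounds above then give $N_o(s)\le CN_o(t)$ for all $s\le t$. If $tN_o(t)\le t_0$, the same conclusion follows from (F2).

**Step 4: large times.** The quotient
$$\lambda(s)=\frac{\int|\nabla w(s)|^2}{\int w(s)^2}=\tfrac12(\log Y)'(s)$$
is nondecreasing. For $t_0\le s\le t\le T$, (F3) therefore gives
$$N_o(s)\le e^{16/t_0}s\lambda(s)\le e^{16/t_0}t\lambda(t)\le e^{32/t_0}N_o(t).$$
For $s<t_0<t$, combine this with Step 3 at time $t_0$. ∎

**Proof of Theorem 1(c).** Insert $N(t)\le\Gamma N(T)$ into Theorem 1(a). ∎

Integrating $(\log Z)'=2N/t$ also gives a bound on the vanishing order, valid on every closed manifold:
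$$Z(s)\ge(s/t)^{2\Gamma N(t)}Z(t)\qquad(0<s\le t\le T).$$

## 5. Sharpness

We evaluate (10) at $t=T$. There $w=u(\cdot,0)$ can be any nonconstant smooth function. For smooth $v$ we have
$$H^{1/2}\Delta_H(H^{-1/2}v)=\Delta v-\big(\tfrac12\Delta f+\tfrac14|\nabla f|^2\big)v,\qquad H^{1/2}\nabla(H^{-1/2}v)=\nabla v-\tfrac12v\nabla f.\tag{14}$$

Let $d=d(o,\cdot)$, and let $\Theta$ be the volume density in normal coordinates at $o$. The classical short-time expansion of the heat kernel, which holds with derivatives (see [Lu]), gives
$$f=-\frac{d^2}{4t}-\frac n2\log(4\pi t)-\frac12\log\Theta+O(t)\tag{15}$$
in $C^2$ on compact sets disjoint from the cut locus of $o$.

**Proof of Theorem 3(a).** Put $B=\frac12g-\frac14\nabla^2d^2$. By (15), $tA\to B$ uniformly near $o$. Also $B(\nabla d,\cdot)=0$.

Let $e,\xi$ be orthonormal vectors at $o$ spanning a plane of curvature $\sigma<0$. Transport $\xi$ in parallel along the geodesic to $x_0=\exp_o(re)$. The Jacobi field expansion gives
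$$\tfrac12\nabla^2d^2(\xi,\xi)=1-\sigma r^2/3+O(r^3).$$
Fix $r\in(0,1)$ below the injectivity radius and so small that $B(\xi,\xi)<0$ at $x_0$.

Choose a smooth function $\varphi$ near $x_0$ with
$$|\nabla\varphi|^2=1-d^2/16,\qquad\nabla\varphi(x_0)\parallel\xi.$$
For example, work in the metric $(1-d^2/16)g$ and take the distance from a nearby point on its geodesic through $x_0$ tangent to $\xi$. Let $\chi\not\equiv0$ be a smooth cutoff supported so close to $x_0$ that $B(\nabla\varphi,\nabla\varphi)<0$ on its support. Take
$$w=H^{-1/2}\chi\cos(\varphi/t).$$
By (14) and (15),
$$H^{1/2}(\Delta_H+t^{-2})w=O(t^{-1}),$$
because the terms of order $t^{-2}$ cancel. Hence $\mathcal V=O(t^{-2})$. Similarly,
$$tH^{1/2}\nabla w=\chi\Big(-\sin(\varphi/t)\,\nabla\varphi+\tfrac d4\cos(\varphi/t)\,\nabla d\Big)+O(t).$$
Since $\nabla\varphi\ne0$, the functions $\sin^2$, $\cos^2$ and $\sin\cos$ of $\varphi/t$ converge weakly to $\frac12$, $\frac12$ and $0$ as $t\to0$. Consequently
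$$Z\to\tfrac12\int\chi^2,\qquad t^2D\to\tfrac12\int\chi^2,\qquad t^3\int A(\nabla w,\nabla w)H\to\tfrac12\int\chi^2B(\nabla\varphi,\nabla\varphi).$$
So $tN\to1$, and by (10),
$$\frac{tN'}N\to\frac{2\int\chi^2B(\nabla\varphi,\nabla\varphi)}{\int\chi^2}<0.\qquad∎$$

**Proof of Theorem 3(b).** Consider a smooth metric $g=dr^2+\psi(r)^2g_{S^{n-1}}$ on $S^n$, with $0\le r\le\ell$. Let $o$ be the pole $r=0$. Its cut locus is the other pole, $H$ is radial, and $\Theta=(\psi/r)^{n-1}$. By (15), as $t\to0$,
$$A(\partial_r,\partial_r)\to\alpha_\psi(r):=-\tfrac{n-1}2\big(\log(\psi/r)\big)''\tag{16}$$
locally uniformly on $(0,\ell)$. On any interval where $\psi$ is constant, $\alpha_\psi=-(n-1)/(2r^2)$.

*Choice of the metric.* The constant $4$ in Hardy's inequality $\int a^2/r^2\le4\int a'^2$ on $C_c^\infty((0,\infty))$ is sharp. Since $(n-1)/2>1$, there is $a\in C_c^\infty((0,\infty))$ with
$$4\int a'^2\,dr<\frac{n-1}2\int\frac{a^2}{r^2}\,dr.$$
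After a dilation, $\operatorname{supp}a\subset(2,\ell-2)$ for some $\ell$.

Choose a smooth concave $\psi_0$ on $[0,\ell]$ that is symmetric about $\ell/2$, equals $\sin r$ near $0$, and is constant on $[2,\ell-2]$. Then
$$\int(4a'^2+\alpha_\psi a^2)\,dr<0\tag{17}$$
for $\psi=\psi_0$. By continuity, (17) also holds for
$$\psi=(1-\epsilon)\psi_0+\epsilon\,\tfrac\ell\pi\sin(\pi r/\ell)$$
with $\epsilon>0$ small. This $\psi$ defines a smooth metric on $S^n$. Its curvatures $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$ are positive on $(0,\ell)$, and tend to $1-\epsilon+\epsilon\pi^2/\ell^2>0$ at the poles. So $\sec>0$.

*Choice of the solution.* Put $\chi=\psi^{-(n-1)/2}a$, so that $2\chi'+\chi\Delta r=2\psi^{-(n-1)/2}a'$. Fix $t$ and take $w=H^{-1/2}\chi\cos(\omega r)$. As $\omega\to\infty$, (14) gives
$$H^{1/2}(\Delta_H+\omega^2)w=-2\omega\,\psi^{-(n-1)/2}a'\sin(\omega r)+O(1),$$
$$H^{1/2}\nabla w=-\omega\,\psi^{-(n-1)/2}a\sin(\omega r)\,\partial_r+O(1).$$
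The volume element is $\psi^{n-1}dr\,d\mathrm{vol}_{S^{n-1}}$, so (10) yields
$$\limsup_{\omega\to\infty}\frac{N'}N\le\frac{2\int\big(4a'^2+A(\partial_r,\partial_r)a^2\big)\,dr}{\int a^2\,dr}.$$
By (16) and (17), there is $c>0$ such that the right side is at most $-2c$ for all small $t$. For each such $t$, a sufficiently large $\omega$ gives $N'\le-cN$. ∎
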